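\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ATP}{\mathcal{A}^+_{tail}}
\newcommand{\ATN}{\mathcal{A}^-_{tail}}
\newcommand{\p}{\mathbf{P}}

\begin{document}
\title[Monotone and boolean spreadability]{A short proof of the extended de Finetti theorems for monotone and boolean independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liu's theorem that a bilateral sequence of noncommutative random variables is monotonically spreadable exactly when it is identically distributed and monotonically independent over its positive tail algebra. We evaluate the invariance condition in a representation by $2\times2$ matrices, where it becomes a mean value property of mixed moments. By the maximum principle, a block of indices which lies above its neighbors can then be shifted upward without changing the moment. This yields both the conditional expectation and the independence. We also obtain a formula for the conditional expectation onto the negative tail algebra, and deduce Liu's theorem for boolean independence.
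\end{abstract}
\maketitle

\section{Introduction}

In classical probability, a sequence of random variables is called spreadable if its joint distribution does not change on passing to a subsequence. Ryll-Nardzewski \cite{RN} extended de Finetti's theorem by proving that an infinite spreadable sequence is conditionally independent and identically distributed.

For noncommutative random variables, K\"ostler \cite{Ko} derived a weak form of conditional independence from spreadability. Del Vecchio and Rossi \cite{DR} have recently developed this theory for states which need not be faithful. To single out one of the universal independence relations, a stronger symmetry is needed. For freeness, such symmetries are the quantum exchangeability of K\"ostler and Speicher \cite{KS} and the quantum spreadability of Curran \cite{Cu}. For boolean independence \cite{SW}, analogues of exchangeability were studied by Liu \cite{Liu1} and Hayase \cite{Ha}. In \cite{Liu}, Liu modified Curran's construction to treat Muraki's monotone independence \cite{Mu} as well as boolean independence. Our purpose is to simplify the proofs of the main results of \cite{Liu}, which we now state.

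Throughout, $(\A,\phi)$ is a $W^*$-probability space with a non-degenerate normal state, and $(x_i)_{i\in\Z}$ is a sequence of selfadjoint elements generating $\A$ as a von Neumann algebra. We write $\A_k^+$, $\A_k^-$ and $\A^\circ$ for the WOT closures of the non-unital algebras generated by $(x_i)_{i\ge k}$, $(x_i)_{i\le k}$ and $(x_i)_{i\in\Z}$. The two tail algebras are
$$\ATP=\bigcap_{k}\A_k^+,\qquad \ATN=\bigcap_k\A_k^-.$$
The remaining definitions are recalled in Section 2. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{Liu}}]\label{main}
These two conditions are equivalent:
\begin{itemize}
\item[a)] $(x_i)_{i\in\Z}$ is monotonically spreadable.
\item[b)] There are $\phi$-preserving conditional expectations $E_k:\A_k^+\to\ATP$, $k\in\Z$, which agree on their common domains, such that $(x_i)_{i\ge k}$ is identically distributed and monotonically independent with respect to $E_k$.
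\end{itemize}
In this case the $E_k$ can be chosen normal.
\end{theorem}

Under a), the shift $\alpha:x_i\mapsto x_{i+1}$ is implemented by a unitary $U$ on the GNS space. Let $e$ be the projection onto the fixed vectors of $U$. The next two statements contain Proposition 1.2 and Theorem 1.3 of \cite{Liu}, where $\A^\circ=\A$ is a standing assumption \cite[Section 6.2]{Liu}.

\begin{proposition}\label{negative}
If $(x_i)_{i\in\Z}$ is monotonically spreadable, then $E^-[y]=eye$ defines a normal $\phi$-preserving conditional expectation from $\A^\circ$ onto $\ATN$. For $y\in\bigcup_k\A_k^-$, the sequence $\alpha^{-n}(y)$ converges to $E^-[y]$ in WOT as $n\to\infty$.
\end{proposition}

\begin{theorem}\label{boolean}
These two conditions are equivalent:
\begin{itemize}
\item[a)] $(x_i)_{i\in\Z}$ is boolean spreadable.
\item[b)] There is a $\phi$-preserving conditional expectation $E:\A^\circ\to\ATP$ with respect to which $(x_i)_{i\in\Z}$ is identically distributed and boolean independent.
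\end{itemize}
In this case $\ATP=\ATN$, and one can take the normal map $E[y]=eye$.
\end{theorem}

The only earlier proof of Theorem \ref{main} that we know is the original one. For a)$\Rightarrow$b), it first transfers the quantum invariance to operator valued moments with coefficients in the tail algebra. It then takes limits of multiple averages, using representations of growing dimension, and ends with an induction on the largest index \cite[Sections 7, 8]{Liu}. For b)$\Rightarrow$a), it develops the combinatorics of an equivalence relation on sequences of indices \cite[Section 5]{Liu}.

None of these steps is needed here. The new ingredient is Proposition \ref{key}, in which a two-dimensional representation and the maximum principle are applied to scalar moments. After it, monotone independence comes down to one identity between compressed operators. The converse is a direct induction on the length of a moment.

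Several ideas are retained from \cite{Liu}: compressing by a rank one projection to produce an average, summing over the index at a peak, and reversing the order in the boolean case. Defining the conditional expectation as a limit of shifts goes back to \cite{Ko}, and to \cite{Liu} for bilateral sequences; see also \cite{DR}. Our use of the maximum principle is the elementary, finitely valued case of the Choquet--Deny theorem \cite{CD}. For a Choquet--Deny approach to other quantum de Finetti theorems, see \cite{CGS}. We assume no result from these papers. Apart from basic facts on operator algebras, we use only von Neumann's mean ergodic theorem, and Theorem \ref{main} does not need it.

Section 2 fixes the definitions. In Section 3 we prove the key property of mixed moments, and show that conditional monotone independence implies monotone spreadability. In Section 4 we construct the conditional expectation onto $\ATP$. Section 5 completes the proofs of Theorem \ref{main} and Proposition \ref{negative}, and Section 6 treats the boolean case.

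\section{Preliminaries}

Non-degeneracy of $\phi$ means that $y=0$ whenever $\phi(ayb)=0$ for all $a,b\in\A$. The GNS representation is then faithful and normal. So we regard $\A$ as acting on a Hilbert space $\HH$ with a cyclic vector $\xi$ such that $\phi=\langle\,\cdot\,\xi,\xi\rangle$.

A \emph{word} is a finite sequence of integers $I=(i_1,\dots,i_m)$. We put $x_I=x_{i_1}\cdots x_{i_m}$, $x_\emptyset=1$ and $I+n=(i_1+n,\dots,i_m+n)$, and write $IJ$ for concatenation. The vectors $x_I\xi$ span a dense subspace of $\HH$. A position $s$ is a \emph{peak} of $I$ if $i_s$ is strictly larger than each adjacent entry. As usual, the first and last positions may be peaks. We write $[n]=\{1,\dots,n\}$.

A \emph{conditional expectation} onto a subalgebra $\B$, not necessarily unital, is a linear $\B$-bimodule map $E$ into $\B$ which fixes $\B$ pointwise. Let $\B\langle X\rangle_0$ be the span of the monomials $b_0Xb_1\cdots Xb_n$ with $n\ge1$ and $b_t\in\B\cup\{1\}$.

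\begin{definition}
A sequence $(y_i)$ is \emph{identically distributed} with respect to $E$ if $E[p(y_i)]$ does not depend on $i$ for any $p\in\B\langle X\rangle_0$. Consider elements $a_t=p_t(y_{i_t})$, where $p_t\in\B\langle X\rangle_0$ and adjacent entries of $(i_1,\dots,i_m)$ are distinct. The sequence is \emph{monotonically independent} if, for all such elements and every peak $s$,
\begin{equation}\label{mono}
E[a_1\cdots a_m]=E\big[a_1\cdots a_{s-1}E[a_s]a_{s+1}\cdots a_m\big].
\end{equation}
It is \emph{boolean independent} if $E[a_1\cdots a_m]=E[a_1]\cdots E[a_m]$ for all such elements.
\end{definition}

\subsection{Monotone and boolean spreadability}
The following definitions are from \cite[Section 3]{Liu}. Let $k<n$. Consider projections $u_{i,j}$, $i\in[n]$, $j\in[k]$, with column sums $P_j=\sum_iu_{i,j}$, such that
\begin{equation}\label{inc}
u_{i,j}u_{i',j'}=0\qquad\text{if } j<j'\text{ and } i\ge i'.
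\end{equation}
The algebra $M_i(n,k)$ is the universal unital $C^*$-algebra generated by such projections subject to
\begin{equation}\label{absorb}
P_ju_{i,j'}=u_{i,j'}\qquad\text{if } j'\le j.
\end{equation}
In it we put $\p=P_1$. The relation $P_j\p=\p$, also listed in \cite{Liu}, follows from \eqref{absorb}. The algebra $B_i(n,k)$ is the universal unital $C^*$-algebra generated by projections $u_{i,j}$ satisfying \eqref{inc} and a further projection $\p$ with $P_j\p=\p$ for all $j$. In both algebras we write $u_{I,J}=u_{i_1,j_1}\cdots u_{i_m,j_m}$.

\begin{definition}
The sequence $(x_i)_{i\in\Z}$ is \emph{monotonically spreadable} if every subsequence $(y_1,\dots,y_n)=(x_{l_1},\dots,x_{l_n})$, $l_1<\dots<l_n$, satisfies
\begin{equation}\label{inv}
\phi(y_J)\p=\sum_{I\in[n]^m}\phi(y_I)\,\p u_{I,J}\p
\end{equation}
in $M_i(n,k)$, for all $k<n$, $m\ge1$ and $J\in[k]^m$. It is \emph{boolean spreadable} if the same holds in $B_i(n,k)$.
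\end{definition}

Note that the right side of \eqref{inv} equals $\p(\phi\otimes\mathrm{id})(z_J)\p$, where $z_j=\sum_iy_i\otimes u_{i,j}$.

\section{Mixed moments of monotonically spreadable sequences}

We use a single family of representations. For $k=4$ and $r=3$, the matrix $(u_{i,j})$ in the next lemma is sent to
$$\begin{pmatrix}p&0&0&0\\0&p&0&0\\0&0&q_0&0\\0&0&q_1&q_0\\0&0&0&q_1\end{pmatrix}.$$

\begin{lemma}\label{rep}
Let $p,q_0,q_1$ be projections on a Hilbert space with $q_0+q_1=1$, and let $r\in[k]$. There is a representation of $M_i(k+1,k)$ with
$$u_{j,j}\mapsto p\quad(j<r),\qquad u_{j,j}\mapsto q_0,\quad u_{j+1,j}\mapsto q_1\quad(j\ge r),$$
which sends all other generators to $0$.
\end{lemma}
\begin{proof}
The column sums are $p$ for $j<r$ and $1$ for $j\ge r$, which gives \eqref{absorb}. If both factors in \eqref{inc} have nonzero image, then $i\le j+1\le j'\le i'\le i$. These numbers are therefore equal, and the product is $q_1q_0=0$.
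\end{proof}

The scalar case gives the usual partial shifts.

\begin{lemma}\label{spread}
If $(x_i)_{i\in\Z}$ is monotonically spreadable, then $\phi(x_I)$ is unchanged when a strictly increasing map is applied to the entries of $I$. In particular, the moments of a given length take only finitely many values.
\end{lemma}
\begin{proof}
Take $p=q_1=1$ and $q_0=0$ on $\C$. Then \eqref{inv} says that deleting $y_r$ from a subsequence $(y_1,\dots,y_{k+1})$ gives the same joint distribution as deleting $y_{k+1}$. Hence two subsequences of length $k$ which share $k-1$ indices have the same joint distribution. Any two $k$-element subsets of $\Z$ are connected by exchanging one element at a time.
\end{proof}

Now we come to the main step.

\begin{proposition}\label{key}
Let $(x_i)_{i\in\Z}$ be monotonically spreadable, and let $I,H,J$ be words. Suppose that every entry of $H$ is larger than the last entry of $I$ and the first entry of $J$, where an empty $I$ or $J$ imposes no condition. Then
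$$\phi(x_Ix_Hx_J)=\phi(x_Ix_{H+1}x_J).$$
\end{proposition}
\begin{proof}
We may assume that $H\neq\emptyset$ and, by Lemma \ref{spread}, that all entries of $IHJ$ are at least $2$. Let $r$ be the smallest entry of $H$, and write
$$IHJ=L_0H_1L_1\cdots H_dL_d,$$
where $H_1,\dots,H_d$ are the maximal blocks of consecutive entries $\ge r$. Then $H$ is one of these blocks, and $L_1,\dots,L_{d-1}$ are nonempty. For $\nu\in\Z_{\ge0}^d$ put
$$W_\nu=L_0(H_1+\nu_1)L_1\cdots(H_d+\nu_d)L_d,\qquad f(\nu)=\phi(x_{W_\nu}).$$
It suffices to show that $f$ is constant.

Fix $\nu$ and choose $k$ larger than all entries of $W_\nu$. We apply Lemma \ref{rep} with
$$p=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad q_0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad q_1=\begin{pmatrix}0&0\\0&1\end{pmatrix}$$
to equation \eqref{inv} for $(x_1,\dots,x_{k+1})$ and the word $W_\nu$. Since $r\ge2$, the image of $\p$ is $p$. The element $z_j$ becomes $x_j\otimes p$ for $j<r$, and $x_j\otimes q_0+x_{j+1}\otimes q_1$ for $j\ge r$. So a nonempty block $L_s$ contributes the factor $x_{L_s}\otimes p$. Because $q_0q_1=0$, the block $H_s+\nu_s$ contributes
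$$x_{H_s+\nu_s}\otimes q_0+x_{H_s+\nu_s+1}\otimes q_1.$$
Since $pq_{\epsilon_1}pq_{\epsilon_2}\cdots pq_{\epsilon_d}p=2^{-d}p$, we obtain the mean value property
\begin{equation}\label{mean}
f(\nu)=2^{-d}\sum_{\epsilon\in\{0,1\}^d}f(\nu+\epsilon).
\end{equation}

Let $g$ be the real or the imaginary part of $f$. By Lemma \ref{spread}, $g$ takes finitely many values, so it has a maximum point $\nu'$ and a minimum point $\nu''$. By \eqref{mean}, each $\nu'+\epsilon$ is again a maximum point, and hence so is every point of $\nu'+\Z_{\ge0}^d$. Likewise, every point of $\nu''+\Z_{\ge0}^d$ is a minimum point. The point $\nu'+\nu''$ lies in both sets, so $g$ is constant.
\end{proof}

\subsection{Conditional monotone independence implies monotone spreadability}
In $M_i(n,k)$ we have
\begin{equation}\label{order}
u_{i,j}u_{i',j'}\ne0\quad\Longrightarrow\quad\operatorname{sgn}(i-i')=\operatorname{sgn}(j-j').
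\end{equation}
For $j\ne j'$ this is \eqref{inc} or its adjoint. For $j=j'$ it holds because $u_{i,j}P_ju_{i,j}=u_{i,j}$ gives $\sum_{i'\ne i}(u_{i,j}u_{i',j})(u_{i,j}u_{i',j})^*=0$.

\begin{proposition}\label{converse}
Let $y_1,\dots,y_n$ be identically distributed and monotonically independent with respect to a $\phi$-preserving conditional expectation $E$ onto $\B$. Then \eqref{inv} holds in $M_i(n,k)$ for all $k<n$.
\end{proposition}
\begin{proof}
We show by induction on $m$ that
\begin{equation}\label{claim}
\sum_{I\in[n]^m}\phi\big(p_1(y_{i_1})\cdots p_m(y_{i_m})\big)u_{I,J}\p=\phi\big(p_1(y_{j_1})\cdots p_m(y_{j_m})\big)\p
\end{equation}
for all $J\in[k]^m$ and $p_t\in\B\langle X\rangle_0$. Taking $p_t=X$ and multiplying by $\p$ on the left then gives \eqref{inv}. The case $m=1$ follows from identical distribution and $P_j\p=\p$. Let $m\ge2$.

If $j_s=j_{s+1}$ for some $s$, then by \eqref{order} only terms with $i_s=i_{s+1}$ contribute. We merge $p_sp_{s+1}$ into one polynomial and apply the induction hypothesis.

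Otherwise $J$ has a peak $s$. By \eqref{order}, every $I$ with $u_{I,J}\ne0$ has distinct adjacent entries and a peak at $s$. So, by \eqref{mono}, we may replace the $s$-th factor inside $\phi$ by $b=E[p_s(y_1)]$ in every term on both sides of \eqref{claim}. Now $i_s$ occurs only in $u_{i_s,j_s}$. Summing over $i_s$ gives $P_{j_s}$, which is absorbed by an adjacent generator, by \eqref{absorb} or its adjoint. After absorbing $b$ into an adjacent polynomial, we are left with an instance of \eqref{claim} of length $m-1$.
\end{proof}

\section{The positive tail algebra}

In this section $(x_i)_{i\in\Z}$ is monotonically spreadable. By Lemma \ref{spread}, the map $x_I\xi\mapsto x_{I+1}\xi$ preserves inner products, so it extends to a unitary $U$ which fixes $\xi$. Put $\alpha(y)=UyU^*$. Then $\alpha(x_i)=x_{i+1}$, $\alpha(\A_k^\pm)=\A_{k+1}^\pm$ and $\phi\circ\alpha=\phi$.

Let $Q_k$ be the projection onto the closed span of the vectors $x_J\xi$ for which $J$ is empty or has first entry less than $k$. These projections increase to $1$, they satisfy $UQ_kU^*=Q_{k+1}$, and
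\begin{equation}\label{range}
Q_kx_j=x_j=x_jQ_k\qquad(j<k).
\end{equation}
Moreover,
\begin{equation}\label{lift}
Q_k\alpha(y)Q_k=Q_kyQ_k\qquad(y\in\A_k^+).
\end{equation}
Indeed, for $y=x_H$ with all entries of $H$ at least $k$ this is Proposition \ref{key}, and both sides are linear and WOT continuous in $y$.

\begin{proposition}\label{tail}
For $y\in\A_k^+$, the WOT limit $E^+[y]=\lim_{n\to\infty}\alpha^n(y)$ exists. It defines a normal $\phi$-preserving conditional expectation from $\A_k^+$ onto $\ATP$, with respect to which $(x_i)_{i\ge k}$ is identically distributed. Furthermore,
\begin{equation}\label{kernel}
E^+[y]=0\iff Q_kyQ_k=0\qquad(y\in\A_k^+).
\end{equation}
\end{proposition}
\begin{proof}
Let $n\ge l\ge0$. Since $\alpha^l(y)\in\A_{k+l}^+$, repeated use of \eqref{lift} gives
$$Q_{k+l}\alpha^n(y)Q_{k+l}=Q_{k+l}\alpha^l(y)Q_{k+l}=U^lQ_kyQ_kU^{-l}.$$
As $Q_{k+l}$ increases to $1$, the bounded sequence $\alpha^n(y)$ converges in WOT, and
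$$Q_{k+l}E^+[y]Q_{k+l}=U^lQ_kyQ_kU^{-l}\qquad(l\ge0).$$
This formula proves \eqref{kernel}. It also shows that the positive contraction $E^+$ is WOT continuous on bounded subsets of $\A_k^+$, hence normal. The limit lies in $\ATP$ because $\alpha^n(y)\in\A_{k+n}^+$, and $E^+$ preserves $\phi$ because $\alpha$ does.

An element $b\in\ATP$ satisfies \eqref{lift} for every $k$, so $\alpha(b)=b$. Therefore $E^+$ is an $\ATP$-bimodule map which fixes $\ATP$. Also $\alpha(p(x_i))=p(x_{i+1})$ for $p\in\ATP\langle X\rangle_0$, so $E^+[p(x_i)]$ does not depend on $i$.
\end{proof}

\section{The de Finetti theorem for monotone spreadability}

\subsection{Proof of Theorem \ref{main}}
b)$\Rightarrow$a). Every finite subsequence is contained in some $(x_i)_{i\ge k}$, so Proposition \ref{converse} applies to it.

a)$\Rightarrow$b). Let $E_k$ be the restriction of $E^+$ to $\A_k^+$. By Proposition \ref{tail}, only \eqref{mono} remains to be proved. Let $a_t=p_t(x_{i_t})$ and let $s$ be a peak. By linearity we may take the $p_t$ to be monomials. By the bimodule property, we may move the last coefficient of $p_{s-1}$ and the first coefficient of $p_{s+1}$, when present, into $p_s$. Put
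$$k=i_s,\qquad a=a_1\cdots a_{s-1},\qquad y=a_s-E^+[a_s],\qquad c=a_{s+1}\cdots a_m.$$
We must show that $E^+[ayc]=0$.

Either $a=1$ or $a$ ends with a factor $x_j$, $j<k$. In both cases $Q_ka=Q_kaQ_k$, by \eqref{range}. Similarly $cQ_k=Q_kcQ_k$. Since $y\in\A_k^+$ and $E^+[y]=0$, \eqref{kernel} gives
$$Q_k\,ayc\,Q_k=Q_ka\,(Q_kyQ_k)\,cQ_k=0.$$
Let $l=\min_ti_t$. Then $ayc\in\A_l^+$, and $Q_l\,ayc\,Q_l=0$ because $Q_l\le Q_k$. By \eqref{kernel} again, $E^+[ayc]=0$. \qed

\begin{remark}
The proof of a)$\Rightarrow$b) used \eqref{inv} only for $n=k+1$, and only in representations of dimension one and two. These cases therefore imply all the others.
\end{remark}

\subsection{Proof of Proposition \ref{negative}}
By Proposition \ref{tail}, the vectors $U^nx_J\xi=\alpha^n(x_J)\xi$ converge weakly as $n\to\infty$. Hence $U^n$ converges in WOT. The Ces\`aro means of $U^n$ converge strongly to $e$ by the mean ergodic theorem, so the limit is $e$. Taking adjoints, $U^{-n}\to e$ in WOT as well.

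Fix $y\in\A_k^-$ and words $I,J$. Choose $N\ge0$ so that all entries of $I+N$ and $J+N$ exceed $k$. Then
$$\phi(x_{I+n}\,y\,x_{J+m})=\langle x_IU^{-n}yU^mx_J\xi,\xi\rangle$$
does not depend on $n,m\ge N$. Indeed, if $y=x_K$ for a nonempty word $K$ with entries at most $k$, this is Proposition \ref{key} applied to the blocks $I+n$ and $J+m$ separately. The general case follows by linearity and WOT continuity. Comparing the value at $m=n$ with the iterated limit $m\to\infty$, $n\to\infty$, we get
$$\langle x_I\alpha^{-n}(y)x_J\xi,\xi\rangle=\langle x_I\,eye\,x_J\xi,\xi\rangle\qquad(n\ge N).$$
Thus $\alpha^{-n}(y)\to eye$ in WOT, and so $eye\in\ATN$. Since $\bigcup_k\A_k^-$ is WOT dense in $\A^\circ$, the normal map $y\mapsto eye$ sends $\A^\circ$ into $\ATN$. It preserves $\phi$ because $e\xi=\xi$.

If $y\in\ATN$, then for any $I,J$ we can choose $k$ so small that $N=0$ is allowed. The case $n=0$ then gives $y=eye$, and in particular $y$ commutes with $e$. So the map fixes $\ATN$ and is an $\ATN$-bimodule map. \qed

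\section{The de Finetti theorem for boolean spreadability}

We begin with the reversal argument of \cite[Lemma 9.1]{Liu}.

\begin{lemma}\label{reverse}
If $(x_i)_{i\in\Z}$ is boolean spreadable, then $(x_i)_{i\in\Z}$ and $(x_{-i})_{i\in\Z}$ are both monotonically spreadable.
\end{lemma}
\begin{proof}
The elements $u_{i,j}$ and $\p$ of $M_i(n,k)$ satisfy the relations of $B_i(n,k)$. Hence boolean spreadability implies monotone spreadability, and it remains to show that $(x_{-i})$ is boolean spreadable.

The substitution $u_{i,j}\mapsto u_{n+1-i,k+1-j}$, $\p\mapsto\p$ defines an endomorphism of $B_i(n,k)$, since it permutes the column sums and turns the relations \eqref{inc} into their adjoints. Let $(y_1,\dots,y_n)$ be a subsequence of $(x_i)$ and put $y'_i=y_{n+1-i}$. Applying the endomorphism to \eqref{inv} for the word $(k+1-j_1,\dots,k+1-j_m)$ gives
$$\phi(y_{k+1-j_1}\cdots y_{k+1-j_m})\p=\sum_{I\in[n]^m}\phi(y'_I)\,\p u_{I,J}\p.$$
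By Lemma \ref{spread} we may add $n-k$ to each index on the left, which turns that side into $\phi(y'_J)\p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boolean}]
a)$\Rightarrow$b). Reversing the sequence exchanges the tail algebras, replaces $U$ by $U^*$ and leaves $e$ unchanged. By Lemma \ref{reverse}, Proposition \ref{negative} applies to both sequences. Hence $\ATP=e\A^\circ e=\ATN$, and $E[y]=eye$ is a normal $\phi$-preserving conditional expectation onto this algebra which extends both $\lim\alpha^n$ and $\lim\alpha^{-n}$. By Section 5.1, both $(x_i)$ and $(x_{-i})$ are identically distributed and monotonically independent with respect to $E$.

Let $a_t=p_t(x_{i_t})$, $t\in[m]$, where $m\ge2$ and adjacent indices are distinct. The first position is a peak for one of the two orders, so $E[a_1\cdots a_m]=E[a_1]E[a_2\cdots a_m]$. Boolean independence follows by induction.

b)$\Rightarrow$a). Let $(y_1,\dots,y_n)$ be a subsequence. We read the expectation of an empty product as $1$. Define the boolean cumulants $\beta_r\in\ATP$ (cf.\ \cite{SW}) recursively by $E[y_1^m]=\sum_{r=1}^m\beta_rE[y_1^{m-r}]$. Splitting off the first maximal block of equal indices by boolean independence, we get
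\begin{equation}\label{cumulant}
E[y_{i_1}\cdots y_{i_m}]=\sum_{r\ge1:\ i_1=\dots=i_r}\beta_rE[y_{i_{r+1}}\cdots y_{i_m}].
\end{equation}
We claim that
$$\sum_{I\in[n]^m}E[y_I]\otimes u_{I,J}\p=E[y_J]\otimes\p$$
in $\A\otimes B_i(n,k)$ for all $J\in[k]^m$. This is trivial for $m=0$. For $m\ge1$, by \eqref{cumulant} and induction, the left side equals
$$\sum_{r=1}^m\beta_rE[y_{j_{r+1}}\cdots y_{j_m}]\otimes\sum_{i=1}^nu_{i,j_1}\cdots u_{i,j_r}\p.$$
By \eqref{inc}, distinct entries of a row are orthogonal. So the inner sum is $P_{j_1}\p=\p$ if $j_1=\dots=j_r$, and $0$ otherwise. A second use of \eqref{cumulant} proves the claim. Applying $\phi\otimes\mathrm{id}$ and multiplying by $\p$ on the left gives \eqref{inv}.
\end{proof}

\end{document}
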